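\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bt}{\mathbin{{\boxtimes}{\boxtimes}}}
\newcommand{\btop}{\mathbin{{\boxtimes}{\boxtimes}^{\mathrm{op}}}}
\newcommand{\bp}{\mathbin{{\boxplus}{\boxplus}}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PT}{\mathscr{P}_{\mathbb{T}^2}}
\newcommand{\PX}{\mathscr{P}_{\mathbb{T}^2}^{\times}}
\newcommand{\PR}{\mathscr{P}_{\mathbb{R}^2}}

\title[The bi-free wrapping limit theorem]{A Short Proof of the Wrapping Limit Theorem in Bi-free Probability Theory}
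\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hasebe and Huang proved that if the bi-free additive convolutions of an infinitesimal array on the plane converge, then so do the bi-free multiplicative convolutions of the array wrapped around the bi-torus, and they identified the limit. We give a short proof of this theorem in full generality. Up to a quadratic error, the logarithms of the $\Sigma$-transforms of a centered measure are linear in its Fourier coefficients, and these coefficients are unchanged by wrapping. No truncation, convergence of L\'evy measures, or earlier limit theorem on the bi-torus is needed. The same estimate also yields the relation between the classical and bi-free limit theorems on the bi-torus.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the theorem of Hasebe and Huang \cite{HH} that carries bi-free limit theorems from the plane to the bi-torus.

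Voiculescu's \emph{bi-free probability theory} \cite{V14,V16} supplies counterparts $\bp$ and $\bt$ of the classical convolutions $*$ on $\R^2$ and $\circledast$ on $\T^2$. An infinitesimal array $\{\mu_{nk}\}$ of probability measures on $\R^2$ and vectors $\bs v_n\in\R^2$ thus produce two sequences,
\begin{gather}
\delta_{\bs v_n}*\mu_{n1}*\cdots*\mu_{nk_n},\label{addcl}\\
\delta_{\bs v_n}\bp\mu_{n1}\bp\cdots\bp\mu_{nk_n}.\label{addbf}
\end{gather}
Hasebe, Huang and Wang \cite{HHW} showed that they converge simultaneously, and that the limits have the same L\'evy triplet. An infinitesimal array $\{\nu_{nk}\}$ on $\T^2$ and points $\bs\xi_n\in\T^2$ produce three sequences, because the right variables may also be multiplied in the opposite order:
\begin{gather}
\delta_{\bs\xi_n}\circledast\nu_{n1}\circledast\cdots\circledast\nu_{nk_n},\label{mulcl}\\
\delta_{\bs\xi_n}\bt\nu_{n1}\bt\cdots\bt\nu_{nk_n},\label{mulbf}\\
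\delta_{\bs\xi_n}\btop\nu_{n1}\btop\cdots\btop\nu_{nk_n}.\label{mulop}
\end{gather}

The \emph{wrapping map} $W(\bs x)=(e^{ix_1},e^{ix_2})$ turns $*$ into $\circledast$. It does not turn $\bp$ into $\bt$. This fails already for the marginals, although it holds for a special class of measures on the line found by Anshelevich and Arizmendi \cite{AA}. Nevertheless, by \cite[Theorem 5.4]{HH}, the convergence of \eqref{addbf} implies that of \eqref{mulbf} and \eqref{mulop} for $\nu_{nk}=\mu_{nk}W^{-1}$ and $\bs\xi_n=W(\bs v_n)$, with an explicit limiting triplet. This is Theorem \ref{main} below. In one dimension, and for identically distributed rows, it is due to C\'ebron \cite{Ceb}.

The proof in \cite{HH}, the only one we know, works with convergence criteria for L\'evy measures, Gaussian parts and drifts. Two forms of the criteria on the torus are shown to be equivalent, and the planar criteria are pushed forward by $W$. Since centering by truncated means does not commute with $W$, the criteria are then shown to survive small rotations, and the two drifts are compared term by term. The conclusion is finally drawn from the limit theorem of Huang and Wang \cite[Theorem 3.4]{HW}.

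We use none of these steps. Instead, we rotate each $\nu_{nk}$ so that its two means are positive. A single number $\epsilon_{nk}$ then controls all of its Fourier coefficients, and the logarithms of its $\Sigma$-transforms are linear in these coefficients up to $O(\epsilon_{nk}^2)$. So everything depends on the sums $\sum_k\log\widehat\nu_{nk}(\bs p)$, $\bs p\in\Z^2$. For a wrapped array these are values of the logarithm of a characteristic function on $\R^2$. After the shift by $\bs v_n$ they converge, because the characteristic functions converge and $\R^2$ is connected.

Two results of bi-free probability are quoted, and the proof in \cite{HH} rests on both as well. One is that the $\Sigma$-transforms are multiplicative and determine the measure. The other is the theorem of \cite{HHW}, which concerns the plane alone and serves only to replace \eqref{addbf} by \eqref{addcl} in the hypothesis.

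Several ingredients have precedents. First-order approximations of $\Sigma$-transforms near a point mass appear in \cite[Proposition 2.2]{BW} and \cite[Section 3]{HW}, where they are combined with truncated centering. For the logarithm of the $S$-transform as a formal series, see \cite{MN}. Rotation by the phase of the mean is used for identically distributed rows in \cite[Proposition 3.6]{Ceb} and \cite[Theorem 5.9]{HH}. Our approach was suggested by \cite[Theorem 5.3]{HH}, which expresses the transforms of an infinitely divisible law through the classical L\'evy exponent; Lemma \ref{linear} is an approximate form of that identity for arbitrary measures near the unit. Statement numbers from \cite{HH} and \cite{HW} refer to the arXiv versions.

Section \ref{sec2} fixes notation and states the quoted results. Section \ref{sec3} contains the linearization, and Section \ref{sec4} deduces the wrapping theorem. Section \ref{sec5}, which is not needed for that proof, applies the same method to compare \eqref{mulcl} with \eqref{mulbf}.

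\section{Preliminary}\label{sec2}

\subsection{Notations}
Let $\PR$ and $\PT$ be the sets of Borel probability measures on $\R^2$ and $\T^2$, and let $\Rightarrow$ denote weak convergence. An array $\{\mu_{nk}\}_{n\ge1,\,1\le k\le k_n}$ on either group is \emph{infinitesimal} if $\min_k\mu_{nk}(U)\to1$ for each neighborhood $U$ of the unit. We write $\one=(1,1)$, $\bs e_1=(1,0)$, $\bs e_2=(0,1)$ and $\bs s^{\bs p}=s_1^{p_1}s_2^{p_2}$. Products of points of $\T^2$, and expressions such as $\Im\bs s$, $\sin\bs x$ and $e^{i\bs x}$, are taken coordinatewise. For $\nu\in\PT$ put
\[
\nu[f]=\int_{\T^2}f\,d\nu,\qquad\widehat\nu(\bs p)=\nu[\bs s^{\bs p}],\quad\bs p\in\Z^2.
\]
As in \cite{HW}, $\PX$ consists of those $\nu$ for which $\widehat\nu(\bs e_1)$, $\widehat\nu(\bs e_2)$ and $\widehat\nu(1,1)$ are nonzero. The marginals of $\nu$ are $\nu^{(1)}$ and $\nu^{(2)}$. A star denotes the flip $(s_1,s_2)\mapsto(s_1,\bar s_2)$, applied to points or measures, and $\nu_1\btop\nu_2=(\nu_1^\star\bt\nu_2^\star)^\star$.

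For $f\in C^2(\T^2)$, let $\partial_jf$ and $\partial_j\partial_\ell f$ be the derivatives of $\bs x\mapsto f(e^{i\bs x})$ at $\bs x=\bs0$. The function $h(\bs s)=2-\Re s_1-\Re s_2$ is comparable to $\|\arg\bs s\|^2$, so Taylor's formula gives
\begin{equation}\label{taylor}
\Big|f(\bs s)-f(\one)-\sum_j(\partial_jf)\,\Im s_j\Big|\le C\|f\|_{C^2}\,h(\bs s),\qquad\bs s\in\T^2.
\end{equation}

\subsection{The $\Sigma$-transforms}
Let $\nu\in\PX$. Recall from \cite[Section 2]{HW} the functions $\psi_j(z)=\nu[zs_j/(1-zs_j)]$ and $\eta_j=\psi_j/(1+\psi_j)$. Each $\eta_j$ fixes $0$ and $\infty$ and is invertible near these points. With $\zeta_j=\eta_j^{-1}(z_j)$, the free and bi-free $\Sigma$-transforms are
\[
\Sigma_{\nu^{(j)}}(z_j)=\frac{\zeta_j}{z_j},\qquad
\Sigma_\nu(z_1,z_2)=\frac{\zeta_1\zeta_2}{z_1z_2}\cdot
\frac{\nu\big[s_1s_2(1-\zeta_1s_1)^{-1}(1-\zeta_2s_2)^{-1}\big]}{\nu\big[(1-\zeta_1s_1)^{-1}(1-\zeta_2s_2)^{-1}\big]}.
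\]
In terms of the kernels $K_j=(1-z_j)/(1-z_js_j)$, these definitions read
\begin{gather}
\eta_j(z_j)=z_j\,\frac{\nu[s_jK_j]}{\nu[K_j]},\qquad
\Sigma_{\nu^{(j)}}(\eta_j(z_j))=\frac{\nu[K_j]}{\nu[s_jK_j]},\label{sig1}\\
\Sigma_\nu(\eta_1(z_1),\eta_2(z_2))=\frac{\nu[s_1s_2K_1K_2]}{\nu[K_1K_2]}\cdot\frac{\nu[K_1]}{\nu[s_1K_1]}\cdot\frac{\nu[K_2]}{\nu[s_2K_2]}.\label{sig2}
\end{gather}
The kernel $K_j$ equals $1$ at $\bs s=\one$. It is holomorphic in $z_j$ at $0$ and at $\infty$, with values $1$ and $\bar s_j$ there, and its Taylor coefficients in $z_j$ or in $1/z_j$ are trigonometric polynomials.

Let $\bs\Sigma_\nu$ be the list of four power series obtained by expanding $\Sigma_{\nu^{(1)}}$ and $\Sigma_{\nu^{(2)}}$ at $0$, and $\Sigma_\nu$ at $(0,0)$ and at $(0,\infty)$. Operations on such lists are entrywise, and \emph{limits of power series are always taken coefficientwise}. By \eqref{sig1} and \eqref{sig2}, each coefficient of $\bs\Sigma_\nu$ is a polynomial in finitely many $\widehat\nu(\bs p)$ and the reciprocals of $\widehat\nu(\pm\bs e_j)$. Hence $\nu\mapsto\bs\Sigma_\nu$ is weakly continuous on $\PX$. The constant terms satisfy
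\begin{equation}\label{const}
\widehat\nu(\bs e_j)=1/\Sigma_{\nu^{(j)}}(0),\qquad\widehat\nu(1,1)=\widehat\nu(\bs e_1)\,\widehat\nu(\bs e_2)\,\Sigma_\nu(0,0).
\end{equation}
Also $\bs\Sigma_{\delta_{\bs\xi}}=(1/\xi_1,1/\xi_2,1,1)$, and $\delta_{\bs\xi}\bt\nu$ is the rotation of $\nu$ by $\bs\xi$.

\begin{thm}[\cite{V87}, \cite{V16}, {\cite[Proposition 2.5, (2.6), Corollary 2.9]{HW}}]\label{sigma}
A measure $\nu\in\PX$ is determined by $\bs\Sigma_\nu$. If $\nu_1,\nu_2\in\PX$, then $\nu_1\bt\nu_2\in\PX$ and $\bs\Sigma_{\nu_1\bt\nu_2}=\bs\Sigma_{\nu_1}\bs\Sigma_{\nu_2}$.
\end{thm}

We shall need three more kernels,
\begin{equation}\label{kernels}
F_j=(1-s_j)K_j\quad(j=1,2),\qquad F=\frac{(1-z_1z_2)(1-s_1)(1-s_2)}{(1-z_1s_1)(1-z_2s_2)}.
\end{equation}
Clearing denominators verifies that
\begin{gather}
F=(s_1s_2-1)K_1K_2+F_1+F_2,\label{id1}\\
F_j=\frac{1+z_js_j}{1-z_js_j}(1-\Re s_j)-i\Im s_j,\qquad F=\frac{1-z_1z_2}{(1-z_1)(1-z_2)}\,F_1F_2.\label{id2}
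\end{gather}
Let $\mathbf F=(F_1,F_2,F,F)$, expanded at the same four points as $\bs\Sigma_\nu$. Its coefficients are trigonometric polynomials that vanish at $\one$.

\subsection{L\'evy triplets}
An \emph{additive triplet} $(\bs v,\A,\tau)$ consists of $\bs v\in\R^2$, a real positive semi-definite matrix $\A=(a_{j\ell})$, and a positive measure $\tau$ on $\R^2\setminus\{\bs0\}$ that integrates $\min\{1,\|\bs x\|^2\}$. The law $\mu_*^{(\bs v,\A,\tau)}$ has characteristic function $e^{\Psi}$, where
\[
\Psi(\bs u)=i\langle\bs u,\bs v\rangle-\frac12\langle\A\bs u,\bs u\rangle+\int\Big(e^{i\langle\bs u,\bs x\rangle}-1-\frac{i\langle\bs u,\bs x\rangle}{1+\|\bs x\|^2}\Big)d\tau(\bs x).
\]
The law $\mu_{\bp}^{(\bs v,\A,\tau)}$ has the bi-free $\phi$-transform
\[
\frac{v_1}{z}+\frac{v_2}{w}+\frac{a_{11}}{z^2}+\frac{a_{12}}{zw}+\frac{a_{22}}{w^2}+\int\Big(\frac{zw}{(z-x_1)(w-x_2)}-1-\frac{x_1/z+x_2/w}{1+\|\bs x\|^2}\Big)d\tau(\bs x).
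\]

\begin{thm}[\cite{HHW}]\label{transfer}
For an infinitesimal array in $\PR$, the sequence \eqref{addbf} converges weakly to $\mu_{\bp}^{(\bs v,\A,\tau)}$ if and only if \eqref{addcl} converges weakly to $\mu_*^{(\bs v,\A,\tau)}$.
\end{thm}

A \emph{multiplicative triplet} $(\bs\gamma,\A,\rho)$ consists of $\bs\gamma\in\T^2$, a matrix $\A$ as above, and a positive measure $\rho$ on $\T^2\setminus\{\one\}$ that integrates $h$. We attach to it the usual generating functional (cf.\ \cite{Hunt})
\[
\G f=\frac12\sum_{j,\ell}a_{j\ell}\,\partial_j\partial_\ell f+\int\Big(f(\bs s)-f(\one)-\sum_j(\partial_jf)\,\Im s_j\Big)d\rho(\bs s),
\]
which is continuous on $C^2(\T^2)$ by \eqref{taylor}. In particular,
\begin{equation}\label{Gp}
\G(\bs s^{\bs p})=-\frac12\langle\A\bs p,\bs p\rangle+\int\big(\bs s^{\bs p}-1-i\langle\bs p,\Im\bs s\rangle\big)\,d\rho(\bs s),
\end{equation}
and $\G(s_1)$, $\G(s_2)$ are real. The law $\nu_\circledast^{(\bs\gamma,\A,\rho)}$ has Fourier coefficients $\bs\gamma^{\bs p}\exp\G(\bs s^{\bs p})$. The law $\nu=\nu_{\bt}^{(\bs\gamma,\A,\rho)}$ is defined by $\Sigma_{\nu^{(j)}}=\gamma_j^{-1}e^{u_j}$ and $\Sigma_\nu=e^u$, where
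\begin{equation}\label{LK}
\begin{aligned}
u_j(z_j)&=\frac{a_{jj}}2\cdot\frac{1+z_j}{1-z_j}+\int\frac{1+z_js_j}{1-z_js_j}(1-\Re s_j)\,d\rho,\\
u(z_1,z_2)&=-\frac{a_{12}(1-z_1z_2)}{(1-z_1)(1-z_2)}+\int F\,d\rho.
\end{aligned}
\end{equation}
By \eqref{id2}, these are the formulas of \cite[Sections 2.4 and 5.1]{HH}, which are written there in terms of $\lambda_j=(1-\Re s_j)\rho+\frac12a_{jj}\delta_\one$ and $L_{12}=a_{12}+\int\Im s_1\Im s_2\,d\rho$. Finally, $\nu_{\btop}^{(\bs\gamma,\A,\rho)}$ is the flip of $\nu_{\bt}^{(\bs\gamma^\star,\A^{\mathrm{op}},\rho^\star)}$, where $\A^{\mathrm{op}}$ is $\A$ with the signs of the off-diagonal entries reversed.

From \eqref{id2} we read off $\partial_jF_j=-i$ and $\partial_j^2F_j=(1+z_j)/(1-z_j)$, whence $u_j=\G F_j$ and $u=\G F$. The Taylor series of these kernels converge in $C^2(\T^2)$, so $\G$ may be applied term by term. Thus $\nu=\nu_{\bt}^{(\bs\gamma,\A,\rho)}$ means exactly that
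\begin{equation}\label{LKshort}
\bs\Sigma_\nu=\bs\Sigma_{\delta_{\bs\gamma}}\exp(\G\mathbf F).
\end{equation}

\section{Linearization of the $\Sigma$-Transforms}\label{sec3}

Call $\nu\in\PT$ \emph{centered} if $\widehat\nu(\bs e_1)$ and $\widehat\nu(\bs e_2)$ are positive, and put $\epsilon=\nu[h]$. We say that a power series depending on $\nu$ is $O(\epsilon^m)$ if each coefficient is at most $C\epsilon^m$ in modulus for small $\epsilon$. The constant and the threshold may depend on the coefficient, but not on $\nu$. The usual rules for $O$ apply, since each coefficient of a product, quotient, logarithm, composite or inverse series is a smooth function of finitely many coefficients of the data. Logarithms are principal.

\begin{lem}\label{linear}
If $\nu$ is centered and $\epsilon=\nu[h]$ is small enough, then $\nu\in\PX$. As $\epsilon\to0$,
\[
\log\bs\Sigma_\nu=\nu[\mathbf F]+O(\epsilon^2),\qquad\log\widehat\nu(\bs p)=\widehat\nu(\bs p)-1+O(\epsilon^2)\quad\text{for each }\bs p\in\Z^2.
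\]
\end{lem}

\begin{proof}
Since $\nu[\Im s_j]=0$, integrating \eqref{taylor} gives $\nu[f]=f(\one)+O(\epsilon)$ for each trigonometric polynomial $f$. In particular $\nu\in\PX$ for small $\epsilon$, and $\nu[\mathbf F]=O(\epsilon)$. If $g$ is one of $\bs s^{\bs p}$, $K_j$, $s_jK_j$, $K_1K_2$, $s_1s_2K_1K_2$, then $g=1$ at $\bs s=\one$, and so
\[
\nu[g]=1+O(\epsilon),\qquad\log\nu[g]=\nu[g]-1+O(\epsilon^2).
\]
The case $g=\bs s^{\bs p}$ is the second estimate. Taking logarithms in \eqref{sig1} and \eqref{sig2}, and using \eqref{kernels} and \eqref{id1}, we get
\begin{align*}
\log\Sigma_{\nu^{(j)}}(\eta_j(z_j))&=\nu[F_j]+O(\epsilon^2),\\
\log\Sigma_\nu(\eta_1(z_1),\eta_2(z_2))&=\nu[F]+O(\epsilon^2).
\end{align*}
By \eqref{sig1}, in the local coordinate $t=z_j$ at $0$ or $t=1/z_j$ at $\infty$, the map $\eta_j$ has the form $t\mapsto t(1+O(\epsilon))$, and hence so does its inverse. The right-hand sides above are $O(\epsilon)$, so substituting $\eta_j^{-1}(z_j)$ for $z_j$ changes them only by $O(\epsilon^2)$. This gives the first estimate.
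\end{proof}

Now let $\{\nu_{nk}\}\subset\PT$ be infinitesimal and let $\bs\xi_n\in\T^2$. For each $\bs p$ we have $\widehat\nu_{nk}(\bs p)\to1$ uniformly in $k$. For large $n$, let $\bs\omega_{nk}\in\T^2$ have coordinates $\widehat\nu_{nk}(\bs e_j)/|\widehat\nu_{nk}(\bs e_j)|$. The rotated measures $\widetilde\nu_{nk}(B)=\nu_{nk}(\bs\omega_{nk}B)$ are centered. Put
\[
\bs\gamma_n=\bs\xi_n\prod_k\bs\omega_{nk},\qquad\G_nf=\sum_k\big(\widetilde\nu_{nk}[f]-f(\one)\big),
\]
\[
\epsilon_{nk}=\widetilde\nu_{nk}[h]=2-|\widehat\nu_{nk}(\bs e_1)|-|\widehat\nu_{nk}(\bs e_2)|.
\]
Then $\max_k\epsilon_{nk}\to0$. If $\sum_k\epsilon_{nk}=\G_nh$ is bounded, it follows that $\sum_k\epsilon_{nk}^2\to0$, and summing Lemma \ref{linear} over $k$ yields
\begin{equation}\label{sums}
\sum_k\log\bs\Sigma_{\widetilde\nu_{nk}}=\G_n\mathbf F+o(1),\qquad\sum_k\log\widetilde\nu_{nk}[\bs s^{\bs p}]=\G_n(\bs s^{\bs p})+o(1).
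\end{equation}
This leads to the following condition, relative to a multiplicative triplet $(\bs\gamma,\A,\rho)$.

\begin{cond}\label{cond}
$\bs\gamma_n\to\bs\gamma$, and $\G_n(\bs s^{\bs p})\to\G(\bs s^{\bs p})$ for every $\bs p\in\Z^2$.
\end{cond}

\begin{prop}\label{suff}
Under Condition \ref{cond}, the sequences \eqref{mulcl}, \eqref{mulbf} and \eqref{mulop} converge weakly to $\nu_\circledast^{(\bs\gamma,\A,\rho)}$, $\nu_{\bt}^{(\bs\gamma,\A,\rho)}$ and $\nu_{\btop}^{(\bs\gamma,\A,\rho)}$, respectively.
\end{prop}

\begin{proof}
By linearity, $\G_nf\to\G f$ for every trigonometric polynomial $f$. So $\G_nh$ is bounded and \eqref{sums} holds. The Fourier coefficients of \eqref{mulcl} are $\bs\gamma_n^{\bs p}\exp(\G_n(\bs s^{\bs p})+o(1))$, which settles the classical case.

Let $\nu_n$ be the measure \eqref{mulbf}. By Theorem \ref{sigma} and \eqref{sums},
\[
\bs\Sigma_{\nu_n}=\bs\Sigma_{\delta_{\bs\gamma_n}}\prod_k\bs\Sigma_{\widetilde\nu_{nk}}
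=\bs\Sigma_{\delta_{\bs\gamma_n}}\exp\big(\G_n\mathbf F+o(1)\big)\longrightarrow\bs\Sigma_{\delta_{\bs\gamma}}\exp(\G\mathbf F).
\]
The limiting series have nonzero constant terms. Hence every weak limit point $\nu$ of $\{\nu_n\}$ lies in $\PX$ by \eqref{const}, and satisfies \eqref{LKshort} by continuity. By Theorem \ref{sigma} there is only one such $\nu$. Since $\PT$ is compact, $\nu_n\Rightarrow\nu=\nu_{\bt}^{(\bs\gamma,\A,\rho)}$.

Flipping replaces $\bs p$ by $(p_1,-p_2)$ in both $\G_n(\bs s^{\bs p})$ and \eqref{Gp}. So $\{\nu_{nk}^\star\}$ and $\{\bs\xi_n^\star\}$ satisfy Condition \ref{cond} for $(\bs\gamma^\star,\A^{\mathrm{op}},\rho^\star)$. Applying the last paragraph to them and flipping back gives the limit of \eqref{mulop}.
\end{proof}

\section{The Limit Theorem via Wrapping}\label{sec4}

\begin{thm}[Hasebe and Huang]\label{main}
Let $\{\mu_{nk}\}\subset\PR$ be an infinitesimal array and let $\bs v_n\in\R^2$. Suppose that \eqref{addbf} converges weakly to $\mu_{\bp}^{(\bs v,\A,\tau)}$ for an additive triplet $(\bs v,\A,\tau)$. Put $\nu_{nk}=\mu_{nk}W^{-1}$ and $\bs\xi_n=e^{i\bs v_n}$. Then \eqref{mulbf} and \eqref{mulop} converge weakly to $\nu_{\bt}^{(\bs\gamma,\A,\rho)}$ and $\nu_{\btop}^{(\bs\gamma,\A,\rho)}$, respectively, where $\rho$ is the restriction of $\tau W^{-1}$ to $\T^2\setminus\{\one\}$ and
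\[
\bs\gamma=e^{i\bs\theta},\qquad\bs\theta=\bs v+\int_{\R^2}\Big(\sin\bs x-\frac{\bs x}{1+\|\bs x\|^2}\Big)d\tau(\bs x).
\]
\end{thm}

\begin{proof}
The array $\{\nu_{nk}\}$ is infinitesimal, and $\widehat\nu_{nk}(\bs p)=\widehat\mu_{nk}(\bs p)$ for $\bs p\in\Z^2$, where $\widehat\mu_{nk}$ is the characteristic function. Since $h(e^{i\bs x})\le4\min\{1,\|\bs x\|^2\}$, the triplet $(\bs\gamma,\A,\rho)$ is multiplicative. Changing variables in \eqref{Gp} gives
\begin{equation}\label{restrict}
\Psi(\bs p)=i\langle\bs p,\bs\theta\rangle+\G(\bs s^{\bs p}),\qquad\bs p\in\Z^2.
\end{equation}
By Proposition \ref{suff}, it suffices to verify Condition \ref{cond}.

Fix a closed ball in $\R^2$ centered at $\bs0$. On it $\widehat\mu_{nk}\to1$ uniformly, and uniformly in $k$. So for large $n$ the function
\[
\Psi_n(\bs u)=i\langle\bs u,\bs v_n\rangle+\sum_k\log\widehat\mu_{nk}(\bs u)
\]
is continuous on the ball, and $e^{\Psi_n}$ is the characteristic function of \eqref{addcl}. By Theorem \ref{transfer} and L\'evy's continuity theorem, $e^{\Psi_n-\Psi}\to1$ uniformly on the ball. As $\Psi_n-\Psi$ is continuous and vanishes at $\bs0$, it is eventually the principal logarithm of $e^{\Psi_n-\Psi}$ there (this standard argument is \cite[Lemma 7.7]{Sato}). Hence $\Psi_n\to\Psi$ pointwise on $\R^2$.

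Let $\bs\theta_{nk}$ have coordinates $\Im\log\widehat\mu_{nk}(\bs e_j)$, and let $\bs\theta_n=\bs v_n+\sum_k\bs\theta_{nk}$. Then $\bs\omega_{nk}=e^{i\bs\theta_{nk}}$ and $\bs\gamma_n=e^{i\bs\theta_n}$. The coordinates of $\bs\theta_n$ are $\Im\Psi_n(\bs e_j)$. Since $\G(s_j)$ is real, \eqref{restrict} shows that $\bs\theta_n\to\bs\theta$, and so $\bs\gamma_n\to\bs\gamma$.

Next, the inequality $1-t\le-\log t$ gives $\sum_k\epsilon_{nk}\le-\Re\Psi_n(\bs e_1)-\Re\Psi_n(\bs e_2)$. This is bounded, so \eqref{sums} applies. For fixed $\bs p$ and large $n$ we have $\log\widetilde\nu_{nk}[\bs s^{\bs p}]=\log\widehat\mu_{nk}(\bs p)-i\langle\bs p,\bs\theta_{nk}\rangle$, because both sides are small and have the same exponential. Therefore
\[
\G_n(\bs s^{\bs p})=\Psi_n(\bs p)-i\langle\bs p,\bs\theta_n\rangle+o(1)\longrightarrow\Psi(\bs p)-i\langle\bs p,\bs\theta\rangle=\G(\bs s^{\bs p}).\qedhere
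\]
\end{proof}

\begin{remark}
The existence of $\nu_{\bt}^{(\bs\gamma,\A,\rho)}$ was not assumed, since Proposition \ref{suff} produces this measure as a limit point. It follows that it exists for every multiplicative triplet. Indeed, lift $\rho$ to a measure $\tau$ on $(-\pi,\pi]^2$, choose $\bs v$ so that $e^{i\bs\theta}=\bs\gamma$, and take $n$ copies of $\mu_*^{(\bs v/n,\A/n,\tau/n)}$ as the $n$th row, with $\bs v_n=\bs0$.
\end{remark}

\section{Classical and Bi-free Limit Theorems on the Bi-torus}\label{sec5}

Condition \ref{cond} is also necessary for bi-free convergence. This recovers the comparison of \eqref{mulcl} and \eqref{mulbf} in \cite[Corollary 6.7]{HH}; for the circle, see \cite{CG}. We keep the notation of Section \ref{sec3} and begin with two lemmas.

\begin{lem}\label{select}
If $\sum_k\epsilon_{nk}$ is bounded, then every subsequence has a further subsequence that satisfies Condition \ref{cond} for some multiplicative triplet.
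\end{lem}

\begin{proof}
Let $\rho_n=\sum_k\widetilde\nu_{nk}$. The measures $h\rho_n$ have bounded mass, and $(\Im s_j)^2\le2h$. Along a subsequence we may therefore assume that $\bs\gamma_n\to\bs\gamma$, that $h\rho_n\Rightarrow\sigma$, and that the matrices $\mathbf L_n=(\int\Im s_j\Im s_\ell\,d\rho_n)$ converge to some $\mathbf L$. Put $\rho=\sigma/h$ on $\T^2\setminus\{\one\}$ and $\A=\mathbf L-(\int\Im s_j\Im s_\ell\,d\rho)$. For $\bs u\in\R^2$, the function $\langle\bs u,\Im\bs s\rangle^2/h$, given the value $0$ at $\one$, is bounded and lower semicontinuous. Hence $\A\ge0$.

The function $g=\bs s^{\bs p}-1-i\langle\bs p,\Im\bs s\rangle+\frac12\langle\bs p,\Im\bs s\rangle^2$ is $o(h)$ at $\one$, so $\int g\,d\rho_n\to\int g\,d\rho$. As the $\widetilde\nu_{nk}$ are centered,
\[
\G_n(\bs s^{\bs p})=\int g\,d\rho_n-\tfrac12\langle\mathbf L_n\bs p,\bs p\rangle\longrightarrow\int g\,d\rho-\tfrac12\langle\mathbf L\bs p,\bs p\rangle=\G(\bs s^{\bs p}).\qedhere
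\]
\end{proof}

\begin{lem}\label{unique}
The measure $\nu=\nu_{\bt}^{(\bs\gamma,\A,\rho)}$ determines its triplet.
\end{lem}

\begin{proof}
Since $u_j(0)$ is real, $\gamma_j$ is the phase of $\widehat\nu(\bs e_j)$. By \eqref{LK},
\[
u=(1-z_1z_2)\int\frac{d\sigma(\bs s)}{(1-z_1s_1)(1-z_2s_2)},\qquad\sigma=(1-s_1)(1-s_2)\rho-a_{12}\delta_\one,
\]
where $\sigma$ is a finite complex measure. Let a second triplet for $\nu$ give $u'$ and $\sigma'$, and put $\Delta=\sigma-\sigma'$. Since $e^u=e^{u'}$ and both exponents vanish at $(0,\infty)$, we have $u-u'=0$ near $(0,\infty)$ and $u-u'=2\pi im$ near $(0,0)$, for some $m\in\Z$. Comparing coefficients gives $\widehat\Delta(p,q)=2\pi im\,\delta_{p,q}$ for $p\ge0$ and $q\in\Z$.

The Ces\`aro means of $\widehat\Delta(p,p)$, $p\ge0$, converge to $\Delta(\{s_1s_2=1\})$. This number is real, because $(1-s_1)(1-s_2)=|1-s_1|^2$ on that set. So $m=0$. Moreover $\overline\Delta=\bar s_1\bar s_2\Delta$, so $\widehat\Delta(-1-p,-1-q)$ is the conjugate of $\widehat\Delta(p,q)$. Hence $\Delta=0$. This determines $a_{12}$, and $\rho$ on the set $\{s_1\ne1,\ s_2\ne1\}$.

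Finally, $\Re u_j=\log|\Sigma_{\nu^{(j)}}|$ is a Poisson integral, and it determines the $j$th marginal of $(1-\Re s_j)\rho+\frac12a_{jj}\delta_\one$. These two marginals give $a_{11}$, $a_{22}$ and the rest of $\rho$.
\end{proof}

Following \cite{HH}, call $\rho$ \emph{L-unique} if $\nu_\circledast^{(\one,\bs0,\rho')}=\nu_\circledast^{(\one,\bs0,\rho)}$ forces $\rho'=\rho$.

\begin{thm}\label{torus}
Let $\{\nu_{nk}\}\subset\PT$ be infinitesimal, let $\bs\xi_n\in\T^2$, and let $(\bs\gamma,\A,\rho)$ be a multiplicative triplet. The following are equivalent:
\begin{enumerate}
\item the sequence \eqref{mulbf} converges weakly to $\nu_{\bt}^{(\bs\gamma,\A,\rho)}$;
\item the sequence \eqref{mulop} converges weakly to $\nu_{\btop}^{(\bs\gamma,\A,\rho)}$;
\item Condition \ref{cond} holds.
\end{enumerate}
They imply that \eqref{mulcl} converges weakly to $\nu_\circledast^{(\bs\gamma,\A,\rho)}$, and the converse holds if $\rho$ is L-unique. Moreover, if any of the three sequences has a weak limit whose two marginal means are nonzero, then this limit is given by a multiplicative triplet.
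\end{thm}

\begin{proof}
Proposition \ref{suff} gives all the implications that start from (3). Conversely, suppose that one of the three sequences has a limit $\nu$ with nonzero marginal means. The $j$th mean of each sequence has modulus $\prod_k|\widehat\nu_{nk}(\bs e_j)|$, so $\sum_k\epsilon_{nk}$ is bounded. By Lemma \ref{select}, every subsequence has a further subsequence that satisfies Condition \ref{cond} for some $(\bs\gamma',\A',\rho')$. By Proposition \ref{suff}, this is a triplet for $\nu$, which proves the last assertion.

To obtain (3), it remains to see that $(\bs\gamma',\A',\rho')=(\bs\gamma,\A,\rho)$ whenever $\nu$ also has the latter triplet. In the two bi-free cases this is Lemma \ref{unique}. In the classical case, $\gamma_j$ is the phase of $\widehat\nu(\bs e_j)$, and dominated convergence in \eqref{Gp} gives $\langle\A\bs p,\bs p\rangle=-2\lim_{m\to\infty}m^{-2}\log|\widehat\nu(m\bs p)|$. So $\bs\gamma'=\bs\gamma$ and $\A'=\A$, and then $\rho'=\rho$ by L-uniqueness.
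\end{proof}

\begin{remark}
By Lemma \ref{unique}, the rule $\Gamma(\nu_{\bt}^{(\bs\gamma,\A,\rho)})=\nu_\circledast^{(\bs\gamma,\A,\rho)}$ is well defined. Let $\Lambda$ send $\mu_*^{(\bs v,\A,\tau)}$ to $\mu_{\bp}^{(\bs v,\A,\tau)}$, and let $W_{\bp}$ send the latter to the limit of \eqref{mulbf} in Theorem \ref{main}. Then \eqref{restrict} says that $\Gamma\circ W_{\bp}\circ\Lambda$ is the push-forward by $W$, which is the commutative diagram of \cite{HH}. The results of \cite{HH} on idempotent factors, the extension of $\Gamma$ to laws with a vanishing mean, and the criteria for L-uniqueness are separate matters and are not treated here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} M. Anshelevich and O. Arizmendi, \emph{The exponential map in non-commutative probability}, Int. Math. Res. Not. IMRN (2017); arXiv:1601.08180.

\bibitem{BW} H. Bercovici and J.-C. Wang, \emph{Limit theorems for free multiplicative convolutions}, Trans. Amer. Math. Soc. \textbf{360} (2008); arXiv:math/0612278.

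\bibitem{Ceb} G. C\'ebron, \emph{Matricial model for the free multiplicative convolution}, Ann. Probab. \textbf{44} (2016); arXiv:1402.5286.

\bibitem{CG} G. P. Chistyakov and F. G\"otze, \emph{Limit theorems in free probability theory II}, Cent. Eur. J. Math. \textbf{6} (2008), 87--117.

\bibitem{HH} T. Hasebe and H.-W. Huang, \emph{Limit theorems and wrapping transforms in bi-free probability theory}, Pacific J. Math. \textbf{329} (2024), 63--104; arXiv:2007.02775 (July 2020).

\bibitem{HHW} T. Hasebe, H.-W. Huang and J.-C. Wang, \emph{Limit theorems in bi-free probability theory}, Probab. Theory Related Fields \textbf{172} (2018), 1081--1119.

\bibitem{HW} H.-W. Huang and J.-C. Wang, \emph{Harmonic analysis for the bi-free partial $S$-transform}, J. Funct. Anal. \textbf{274} (2018); arXiv:1705.06569.

\bibitem{Hunt} G. A. Hunt, \emph{Semi-groups of measures on Lie groups}, Trans. Amer. Math. Soc. \textbf{81} (1956), 264--293.

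\bibitem{MN} M. Mastnak and A. Nica, \emph{Hopf algebras and the logarithm of the $S$-transform in free probability}, Trans. Amer. Math. Soc. \textbf{362} (2010); arXiv:0807.4169.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{V87} D. Voiculescu, \emph{Multiplication of certain non-commuting random variables}, J. Operator Theory \textbf{18} (1987), 223--235.

\bibitem{V14} D. Voiculescu, \emph{Free probability for pairs of faces I}, Comm. Math. Phys. \textbf{332} (2014), 955--980.

\bibitem{V16} D. Voiculescu, \emph{Free probability for pairs of faces III: 2-variables bi-free partial $S$- and $T$-transforms}, J. Funct. Anal. \textbf{270} (2016), 3623--3638.

\end{thebibliography}

\end{document}
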